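\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Levy}{L\'{e}vy~}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title{Exact conditions for no ruin over any horizon for generalised
Ornstein-Uhlenbeck processes in a Markov environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The generalised Ornstein-Uhlenbeck (GOU) process solves
\[\ud V_t=V_{t-}\ud U_t+\ud L_t,\qquad V_0=z.\]
Bankovsky and Sly determined when its infinite horizon ruin
probability is zero, for a \Levy process $(U,L)$ with $\Delta U>-1$.
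We give necessary and sufficient conditions for every horizon, finite
or infinite, when $(U,L)$ is modulated by a countable Markov chain.
Nothing is assumed about jumps, moments or dependence. The conditions
involve at most one stage per regime, because a worst case path spends
its time in regimes of strictly increasing interest rate. For the
classical GOU this gives the least safe capital in closed form. The
conditions extend to vector valued processes, but they cannot be put
in finite form in dimension two, and in dimension three the absence of
ruin is undecidable.
\end{abstract}

\section{Introduction and Notation}

A bivariate \Levy process $(\xi,\eta)$ and an initial capital $z$
determine the generalised Ornstein-Uhlenbeck (GOU) process
\begin{equation}\label{gou}
V_t:=e^{\xi_t}\Big(z+\int_0^te^{-\xi_{s-}}\ud\eta_s\Big),\qquad t\ge0.
\end{equation}
Write $\mathcal E$ for the stochastic exponential, and define \Levy
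processes $U$, $W$ and $L$ by $e^{\xi}=\mathcal E(U)$,
$e^{-\xi}=\mathcal E(W)$ and $L=\eta+[U,\eta]$. Then $V$ solves
\begin{equation}\label{sde}
V_t=z+\int_0^t\ud U_s\,V_{s-}+L_t.
\end{equation}
In risk theory $U$ is the return on investment and $L$ is the net
income. Equation (\ref{sde}) has been studied well beyond the setting
of (\ref{gou}). Behme et al.\ \cite{BLM} allow jumps $\Delta U\le-1$,
Behme and Lindner \cite{BL} let $V$ be a vector and $U$ a matrix, and
Behme and Sideris \cite{BSi} let a Markov chain modulate $(U,L)$.

This paper determines when ruin is impossible in all of these models.
The closest earlier work is that of Bankovsky and Sly \cite{BS}. They
prove that the process (\ref{gou}) has infinite horizon ruin
probability zero exactly when $\eta-uW$ is a subordinator for some
$u\in[0,z]$, and they express this through the characteristic triplet.
Bankovsky \cite{B} goes on to describe the upper and lower bounds of
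$V$ over the infinite horizon. He also notes, in an example, that ruin
can be possible eventually and yet impossible by time $1$. Behme et
al.\ \cite{BLRR} find supports of exponential functionals when $\xi$
and $\eta$ are independent. For a Markov modulated risk model with
independent components, Behme and Sideris \cite{BSi} give sufficient
conditions for the ruin probability to be positive. We know of no
earlier exact conditions for the dependent GOU over a finite horizon,
or in a Markov environment.

Two general theories are also relevant. The support theorems of
Stroock and Varadhan \cite{SV}, Simon \cite{Si} and Kulik \cite{K}
describe the paths of a stochastic equation through controlled
deterministic paths with arbitrarily many pieces. Invariance theorems,
such as that of Abi Jaber \cite{AJ} for jump diffusions with second
moments, decide whether a given set is never left. Our infinite horizon
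conditions are of this second type. The main new point concerns finite
horizons, where we show that very few deterministic paths have to be
examined.

Section 2 states the results on ruin. Theorem \ref{main} is the main
theorem and gives the exact conditions in dimension one. Corollaries
\ref{capital} and \ref{classical} turn it into formulas for the least
safe capital. Theorem \ref{vector} gives exact conditions in every
dimension, and Theorem \ref{limits} shows that the finite form of
Theorem \ref{main} is special to dimension one. Section 3 states the
two technical results on which these rest, and Section 4 has the
proofs.

\subsection{Notation}\label{notation}

We set up the model in dimension $d\ge1$. Let
$\mathcal A:=\R^{d\times d}\times\R^d$, with the Euclidean inner
product. For $x=(a,b)\in\mathcal A$ and $v\in\R^d$ put
$x\cdot v:=av+b$. We identify $x$ with the matrix
$\left[\begin{smallmatrix}a&b\\0&0\end{smallmatrix}\right]$ and $v$
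with the column $(v,1)$. Thus $I+x$ is the affine map
$v\mapsto v+x\cdot v$, and $e^{tx}$ is the flow of $\dot v=x\cdot v$.

Let $J$ be a right continuous, non-explosive Markov chain on a finite
or countable set $S$ of \emph{regimes}, with transition rates $q_{jk}$.
For $j\in S$ let $X^j=(U^j,L^j)$ be any \Levy process in $\mathcal A$.
Its characteristic triplet, with truncation at $|x|\le1$, is written
$(\gamma_j,\Sigma_j,\Pi_{jj})$. During each sojourn of $J$ in $j$ the
driver $X=(U,L)$ moves as an independent copy of $X^j$. When $J$ passes
from $j$ to $k\ne j$, the driver makes an independent extra jump,
possibly zero, with law $\mu_{jk}$. Put $\Pi_{jk}:=q_{jk}\mu_{jk}$, and
let $V$ solve (\ref{sde}).

A \emph{family} $C=(C_j)_{j\in S}$ consists of closed convex subsets of
$\R^d$, which may be empty or unbounded. Inclusions between families
are meant regime by regime. Fix a family $K$ of solvent states, and for
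$0<T\le\infty$ define the ruin probability
\[
\psi_i(z,T):=P\big(V_t\notin K_{J_t}\text{ for some finite }t\le T
\,\big|\,J_0=i,\ V_0=z\big).
\]
With a single regime we omit the index. The setting of \cite{BS} is
$d=1$, a single regime, $\Delta U>-1$, $K=[0,\infty)$ and $T=\infty$.

Let $F_j$ be the space of $\ell\in\mathcal A$ for which
$\langle\ell,X^j\rangle$ has finite variation. By Sato \cite{Sa},
Theorem 21.9,
\[
F_j=\Big\{\ell:\ \Sigma_j\ell=0,\quad
\int_{|x|\le1}|\langle\ell,x\rangle|\,\Pi_{jj}(\ud x)<\infty\Big\}.
\]
Let $\pi_j$ be the orthogonal projection onto $F_j$, and let
$H_j:=F_j^\perp$. Write the Brownian part of $X^j$ as
$\sum_l\sigma_{jl}B^l$, with $\sigma_{jl}\in\mathcal A$ and independent
standard Brownian motions $B^l$. Note that $\sigma_{jl}\in H_j$. The
\emph{drift} of regime $j$ is
\begin{equation}\label{drift}
c_j:=\pi_j\gamma_j-\int_{|x|\le1}\pi_jx\,\Pi_{jj}(\ud x)
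-\frac12\sum_l\pi_j(\sigma_{jl}^2).
\end{equation}

A vector $\nu$ is an \emph{inward normal} to $C_j$ at $v\in C_j$ if
$\langle\nu,w-v\rangle\ge0$ for all $w\in C_j$. We call a family $C$
\emph{stable} if, for all $j,k\in S$ and $v\in C_j$,
\begin{itemize}
\item[(S1)] $\Pi_{jk}\{x:v+x\cdot v\notin C_k\}=0$;
\item[(S2)] the \Levy process $\langle\nu,U^jv+L^j\rangle$ has finite
variation for every inward normal $\nu$ to $C_j$ at $v$.
\end{itemize}
A \emph{schedule} is a sequence $(k_1,t_1),\dots,(k_m,t_m)$ in
$S\times[0,\infty)$ with $m\ge1$, and its \emph{length} is
$t_1+\dots+t_m$. It is \emph{safe} for $(i,z)$ if there are stable
families $C^0\subset C^1\subset\dots\subset C^m\subset K$ such that
\begin{equation}\label{chain}
z\in C^0_i\qquad\text{and}\qquad
e^{t_rc_{k_r}}\,C^{r-1}_{k_r}\subset C^r_{k_r}\quad(1\le r\le m).
\end{equation}

These definitions simplify when $d=1$. The last term of (\ref{drift})
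vanishes, because $\sigma^2=a\sigma$ for $\sigma=(a,b)$. We write
$c_j=(\alpha_j,\beta_j)$ and call $\alpha_j$ the \emph{rate} of regime
$j$. If $X^j$ has finite variation, then $\alpha_j$ and $\beta_j$ are
the usual drifts of $U^j$ and $L^j$. The flow in (\ref{chain}) is
\begin{equation}\label{flow}
e^{tc_j}v=v+(\alpha_jv+\beta_j)\int_0^te^{\alpha_js}\ud s,\qquad t\in\R.
\end{equation}
The sets $C_j$ are intervals, and (S2) says that $L^j+uU^j$ has finite
variation at each finite endpoint $u$ of $C_j$.

\section{Ruin Probability Results}

Call a schedule \emph{increasing} if
$\alpha_{k_1}<\alpha_{k_2}<\dots<\alpha_{k_m}$. Such a schedule uses
each regime at most once, and in a prescribed order.

\begin{theorem}[Exact conditions for no ruin over any horizon]\label{main}
Let $d=1$, $i\in S$ and $z\in\R$.
\begin{enumerate}
\item For $0<T<\infty$, we have $\psi_i(z,T)=0$ if and only if every
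increasing schedule of length $T$ is safe for $(i,z)$.
\item We have $\psi_i(z,\infty)=0$ if and only if there is a family
$C\subset K$ satisfying {\rm(S1)}, with $z\in C_i$, such that for every
$j\in S$:
\begin{itemize}
\item $L^j+uU^j$ is a subordinator if $u$ is a finite left endpoint of
$C_j$;
\item $-(L^j+uU^j)$ is a subordinator if $u$ is a finite right endpoint
of $C_j$.
\end{itemize}
\end{enumerate}
\end{theorem}

For the usual notion of ruin the intervals can be eliminated. Let
$\mathcal D$ be the set of $u\in[0,\infty]^S$ such that, whenever
$u_j<\infty$, the process $L^j+u_jU^j$ has finite variation and
\[
\Pi_{jk}\{(a,b):(1+a)u_j+b<u_k\}=0\qquad\text{for all }k\in S.
\]
We will see that every $w\in[0,\infty]^S$ has a least majorant $Rw$ in
$\mathcal D$. Let $Q^k_tw$ be obtained from $w$ by replacing $w_k$ with
$\max\{w_k,e^{-tc_k}w_k\}$, an infinite coordinate being left alone.

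\begin{corollary}\label{capital}
Let $d=1$ and $K_j=[0,\infty)$ for all $j$, and suppose that each
$\Pi_{jk}$ is concentrated on $\{a\ge-1\}$. For $0<T<\infty$, we have
$\psi_i(z,T)=0$ if and only if
\[
z\ \ge\ \sup\big(RQ^{k_1}_{t_1}RQ^{k_2}_{t_2}\cdots
RQ^{k_m}_{t_m}R\,0\big)_i,
\]
where the supremum is over increasing schedules of length $T$.
\end{corollary}

\begin{corollary}\label{classical}
Let $V$ be the process {\rm(\ref{gou})}, let $K=[0,\infty)$ and
$0<T<\infty$, and put
\[
D:=\{u\ge0:\ \eta-uW\text{ has finite variation and no negative jumps}\}.
\]
Then $D$ is a closed interval, and for $u\in D$ the drift of $\eta-uW$
is $\alpha u+\beta$. If $D$ has more than one point, then $(\xi,\eta)$
has finite variation and drift vector $(\alpha,\beta)$.

If $D$ is empty, then $\psi(z,T)>0$ for all $z$. Otherwise let
$\theta:=\min D$ and
\[
z_T:=\theta+\max\{0,-\alpha\theta-\beta\}\int_0^Te^{-\alpha s}\ud s .
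\]
Then $\psi(z,T)=0$ if and only if $z_T\in D$ and $z\ge z_T$.
\end{corollary}

The following examples compare these results with \cite{BS} and show
some effects which do not occur there.

\begin{remark}\label{examples}
\begin{enumerate}
\item In the setting of \cite{BS}, the interval in Theorem
\ref{main}(2) can be taken to be $[u,\infty)$. By (\ref{transfer})
below, $L+uU$ is a subordinator exactly when $\eta-uW$ is. So we
recover the criterion of Bankovsky and Sly. If $(\xi,\eta)$ has
infinite variation, then $D$ has at most one point, and Corollary
\ref{classical} shows that their criterion is also the exact one for
each finite horizon.

\item Let $(\xi_t,\eta_t)=(N_t-t,N_t'-t)$, where $N$ and $N'$ are
independent Poisson processes. This is the example from \cite{B}. Here
$D=[0,\infty)$ and $z_T=e^T-1$.

The safe capital can also cease to exist abruptly. For
$(\xi_t,\eta_t)=(-N_t,N_t-t)$ we have $D=[0,1/(e-1)]$ and $z_T=T$.
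Capital $T$ is therefore safe as long as $T\le1/(e-1)$, but no capital
is safe for a longer horizon.

\item When $\Delta U<-1$, too much capital is dangerous. Let
$K=[0,\infty)$ and $(U_t,L_t)=(-\frac32N_t,N_t-t)$, so that a jump
sends $v$ to $1-v/2$. The largest possible $C^1$ in (\ref{chain}) is
$[0,2]$, and the largest possible $C^0$ is $\{v:T\le v\le2-2T\}$. Hence
$\psi(z,T)=0$ if and only if $T\le z\le2-2T$.

\item Let $S=\{1,2\}$ and $K_j=[0,\infty)$, and let
$\ud V=(V-j)\ud B$ in regime $j$, where $B$ is a Brownian motion. In
either regime alone, capital $2$ is safe forever. Now allow transitions
in both directions, with no extra jumps. Then (S1) forces $C_1=C_2$,
and (S2) excludes finite endpoints. So $\psi_i(z,T)>0$ for all $z$ and
$T$.

\item One stage per regime may really be needed. Let
$S=\{1,\dots,n\}$, $K_j=[0,\infty)$ and $z=n$. Allow all transitions,
with no extra jumps, and in regime $j$ let
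$\dot V=g_j(V):=j^2-2-2jV$. The earliest possible time of ruin is
$\tau=\int_0^n\ud v/|\min_jg_j(v)|$. The minimum is attained at the $j$
nearest to $v$, so deleting any regime makes this time longer. For $T$
slightly above $\tau$, only schedules using all $n$ regimes fail to be
safe.
\end{enumerate}
\end{remark}

We turn to vector valued processes.

\begin{theorem}\label{vector}
Let $d\ge1$, $i\in S$ and $z\in\R^d$.
\begin{enumerate}
\item For $0<T<\infty$, we have $\psi_i(z,T)=0$ if and only if every
schedule of length at most $T$ is safe for $(i,z)$. If the matrix part
of each $c_j$ is a scalar $\alpha_j$ times the identity, it is enough
to test increasing schedules.
\item We have $\psi_i(z,\infty)=0$ if and only if there is a stable
family $C\subset K$, with $z\in C_i$, such that
$\langle\nu,c_j\cdot v\rangle\ge0$ whenever $\nu$ is an inward normal
to $C_j$ at $v$.
\end{enumerate}
\end{theorem}

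An interval is given by two numbers, whereas Theorem \ref{vector}
involves arbitrary convex sets. One would like conditions as explicit
as those of Theorem \ref{main} in every dimension. Our last theorem
shows that there are none. Call a model \emph{rational} if $S$ is
finite, each $\Pi_{jk}$ has finite support, each $K_j$ is a polyhedron,
and all the numbers specifying the model are rational.

\begin{theorem}\label{limits}
\begin{enumerate}
\item For $d=1$ there is an algorithm which, given a rational model, a
regime $i$, a rational $z$ and a rational or infinite $T>0$, decides
whether $\psi_i(z,T)=0$.
\item For $d=2$ there is a rational model in which, for every $T$, the
set $\{w\in[0,1]:\psi((w,w^2),T)=0\}$ is the middle thirds Cantor set.
Hence $\{z:\psi(z,T)=0\}$ is not described by any finite formula built
from real constants, $+$, $\times$, $<$, $\exp$, logical connectives
and quantifiers over $\R$.
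\item For each $d\ge3$ there is a rational model in which, for every
$T$, no algorithm decides from $z\in\mathbb Z^d$ whether $\psi(z,T)=0$.
\end{enumerate}
The models in {\rm(2)} and {\rm(3)} have a single regime, a compound
Poisson driver, and a half-space for $K$.
\end{theorem}

\begin{remark}
Part (3) is a half-space reachability problem for a semigroup of
matrices. Such problems are known to be undecidable in sufficiently
high dimension; see Colcombet et al.\ \cite{COSW} and Rote \cite{R}.
The device of testing an equality by means of a square comes from that
literature. We do not know whether there is an algorithm for rational
models with $d=2$. Part (2) excludes only a formula.
\end{remark}

\section{Technical Results}

Consider the following deterministic moves from a state
$(j,v)\in S\times\R^d$:
\begin{itemize}
\item a \emph{jump} to $(k,(I+x)v)$, where $k\in S$ and
$x\in\supp\Pi_{jk}$;
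\item a \emph{slide} to $(j,e^hv)$, where $h\in H_j$;
\item a \emph{quiet period} of length $s\ge0$, leading to
$(j,e^{sc_j}v)$.
\end{itemize}
A \emph{scenario} is a finite sequence of moves starting from $(i,z)$.
Its \emph{duration} is the total length of its quiet periods, so jumps
and slides take no time. It \emph{ends in} a family $C$ if its final
state $(j,v)$ has $v\in C_j$.

\begin{proposition}\label{support}
For $t>0$, the support of $(J_t,V_t)$ is the closure of the set of
final states of scenarios of duration $t$. For $0<T\le\infty$, we have
$\psi_i(z,T)=0$ if and only if every scenario of duration at most $T$
ends in $K$.
\end{proposition}

\begin{remark}
This is a version of the support theorems in \cite{SV,Si,K}. In
particular, the use of controls orthogonal to the subspace of
integrable directions is taken from Kulik \cite{K}. We give a proof
because we need a Brownian part, an arbitrary \Levy measure and regime
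switching together.
\end{remark}

The next theorem is what bounds the number of stages.

\begin{theorem}[Ordering of quiet periods]\label{order}
Suppose that the matrix part of each $c_j$ is a scalar $\alpha_j$ times
the identity, as is always the case when $d=1$. Let a scenario have
final state $(j,v)$, and let $f$ be a linear functional on $\R^d$. Then
the lengths of the quiet periods can be changed, without increasing the
duration, so that
\begin{enumerate}
\item the new final state $(j,v')$ satisfies $f(v')\le f(v)$;
\item the rates of the successive quiet periods of positive length are
strictly increasing.
\end{enumerate}
\end{theorem}

\section{Proofs}

We first prove Proposition \ref{support}, starting with a single
regime. For a \Levy process $X$ in $\mathcal A$, let $G^X$ be the
matrix solution of $G_t=I+\int_0^t\ud X_s\,G_{s-}$, so that
$V_t=G^X_tz$. We use three known facts.
\begin{itemize}
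\item[(F1)] If $X_t=bt+\sum_l\sigma_lB^l_t$ with $b\in\mathcal A$, then
$\supp G^X_t$ is the closure of the set of finite products
$\prod_r\exp\big(s_r(b-\frac12\sum_l\sigma_l^2+h_r)\big)$, where
$s_r>0$, $\sum_rs_r=t$, and each $h_r$ lies in the span of the
$\sigma_l$. This is the support theorem of \cite{SV}, which passes from
bounded to linear coefficients by localisation.
\item[(F2)] Let $X^n$ and $X$ be \Levy processes in a common
filtration, with $X^n_t-X_t=b_nt+M^n_t$. If $b_n\to0$ and the $M^n$ are
martingales with $E|M^n_t|^2\to0$ for all $t$, then
$G^{X^n}_t\to G^X_t$ in probability (Protter \cite{P}, Section V.4).
\item[(F3)] If the law of a \Levy process $Y$ on $[0,t]$ is absolutely
continuous with respect to that of $X$, then $G^Y_t\in\supp G^X_t$ a.s.
This holds because stochastic integrals are unaffected by an absolutely
continuous change of measure (\cite{P}, Section II.5). A change of
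measure is used for a similar purpose in \cite{BS}.
\end{itemize}

\begin{lemma}\label{levy}
Let $X$ be a \Levy process in $\mathcal A$ with triplet
$(\gamma,\Sigma,\Pi)$, and define $H$, $\sigma_l$ and $c$ as in Section
\ref{notation}. Let $\mathcal M_t$ be the set of finite products of
factors $I+x$ with $x\in\supp\Pi$, factors $e^h$ with $h\in H$, and
factors $e^{sc}$ with $s\ge0$, in which the numbers $s$ add up to $t$.
Then $\supp G^X_t=\overline{\mathcal M_t}$ for every $t>0$.
\end{lemma}

\begin{proof}
Write $\Lambda_t:=\supp G^X_t$. Since the increments of $X$ are
independent and stationary, $\Lambda_s\Lambda_t\subset\Lambda_{s+t}$.
Let $\pi'$ be the orthogonal projection onto
\[
F':=\Big\{\ell:\int_{|x|\le1}|\langle\ell,x\rangle|\,\Pi(\ud x)<\infty\Big\},
\]
let $H'$ be the orthogonal complement of $F'$, and put
$c':=\gamma-\int_{|x|\le1}\pi'x\,\Pi(\ud x)$. From the definitions,
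\begin{equation}\label{cosets}
H=H'+\operatorname{span}\{\sigma_l\},\qquad
c'-\tfrac12\textstyle\sum_l\sigma_l^2\in c+H.
\end{equation}
For $0<\varepsilon\le1$, removing from $X$ the jumps of size greater
than $\varepsilon$ leaves a process whose mean at time $1$ is
\[
\gamma_\varepsilon:=\gamma-\int_{\varepsilon<|x|\le1}x\,\Pi(\ud x)
=c'+h_\varepsilon+b_\varepsilon.
\]
Here $h_\varepsilon:=-\int_{\varepsilon<|x|\le1}(x-\pi'x)\Pi(\ud x)$
lies in $H'$, and
$b_\varepsilon:=\int_{|x|\le\varepsilon}\pi'x\,\Pi(\ud x)$ tends to $0$
with $\varepsilon$.

\textbf{Step 1:} $\Lambda_t\subset\overline{\mathcal M_t}$. Let
\[
X^\varepsilon_t:=(c'+h_\varepsilon)t+\sum_l\sigma_lB^l_t
+\sum_{s\le t}\Delta X_s1_{\{|\Delta X_s|>\varepsilon\}}.
\]
The Lie-Trotter formula gives $e^{s(c+h)}\in\overline{\mathcal M_s}$
for $h\in H$. Apply (F1) and (\ref{cosets}) between the finitely many
jumps of $X^\varepsilon$. It follows that
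$G^{X^\varepsilon}_t\in\overline{\mathcal M_t}$ a.s. The difference
$X_t-X^\varepsilon_t$ is $b_\varepsilon t$ plus the compensated sum of
the jumps of size at most $\varepsilon$. So (F2) gives
$G^X_t\in\overline{\mathcal M_t}$ a.s.

\textbf{Step 2:} $e^{t(c+h)}\in\Lambda_t$ for all $h\in H$ and $t>0$.
Let $\Gamma_\varepsilon$ be the set of vectors
$\int\phi(x)x\,\Pi(\ud x)$, where $\phi$ is a Borel function with
$|\phi|\le1$ which vanishes near $0$ and on $\{|x|>\varepsilon\}$. This
set is convex, and
\[
\sup_{y\in\Gamma_\varepsilon}\langle\ell,y\rangle
=\int_{|x|\le\varepsilon}|\langle\ell,x\rangle|\,\Pi(\ud x).
\]
The right side is non-negative, and is infinite unless $\ell\perp H'$.
Hence no linear functional separates a point of $H'$ from
$\overline{\Gamma_\varepsilon}$, and so
$H'\subset\overline{\Gamma_\varepsilon}$.

Fix $h'\in H'$. Choose $\phi$ as above with
$|\int\phi(x)x\,\Pi(\ud x)-(h'-h_\varepsilon)|<\varepsilon$, and choose
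$\delta\in(0,\varepsilon)$ with $\phi=0$ on $\{|x|\le\delta\}$. The
jumps of $X$ of size greater than $\delta$ form a compound Poisson
process, independent of the rest of $X$. Replace it by an independent
compound Poisson process with \Levy measure
$(1+\phi)1_{\{\delta<|x|\le\varepsilon\}}\Pi$, and call the result
$Y^\varepsilon$. Conditioning on the number of these jumps shows that
the law of $Y^\varepsilon$ on $[0,t]$ is absolutely continuous with
respect to that of $X$. By (F3), $G^{Y^\varepsilon}_t\in\Lambda_t$ a.s.

As $\varepsilon\to0$,
\[
E(Y^\varepsilon_1)=\gamma_\varepsilon+\int\phi(x)x\,\Pi(\ud x)\to c'+h'.
\]
The compensated jump part of $Y^\varepsilon_1$ has second moment at
most $2\int_{|x|\le\varepsilon}|x|^2\Pi(\ud x)$, which tends to $0$.
By (F2), the closed set $\Lambda_t$ contains the support of $G^Y_t$,
where $Y_t:=(c'+h')t+\sum_l\sigma_lB^l_t$. Since $h'\in H'$ was
arbitrary, the claim follows from (F1) and (\ref{cosets}).

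\textbf{Step 3:} $\mathcal M_t\subset\Lambda_t$. Let $g$ be a factor
$e^h$ or $I+x$. We claim that $\operatorname{dist}(g,\Lambda_s)\to0$ as
$s\downarrow0$. For $g=e^h$ this holds because
$e^{sc+h}\in\Lambda_s$, by Step 2.

For $g=I+x$ with $x\ne0$, take a small open ball $O$ centred at $x$ and
bounded away from $0$, so that $0<\Pi(O)<\infty$. Let $X'$ be $X$ with
its jumps in $O$ removed. With positive probability exactly one jump is
removed during $[0,s]$. Given its time $r$ and its size $y\in O$, we
have $G^X_s=G''(I+y)G'$, where $G'$ and $G''$ are independent with the
laws of $G^{X'}_r$ and $G^{X'}_{s-r}$. Now $G^{X'}_r\to I$ in
probability as $r\downarrow0$. Hence
$\limsup_{s\downarrow0}\operatorname{dist}(g,\Lambda_s)$ is at most the
radius of $O$, which proves the claim.

A product in $\mathcal M_t$ contains a factor $e^{s_0c}$ with $s_0>0$.
Suppose that it has $n$ factors of the forms $e^h$ and $I+x$. Replace
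each of these by a nearest point of $\Lambda_s$, and replace $s_0$ by
$s_0-ns$. For small $s$ the new product lies in $\Lambda_t$, and it
converges to the original one as $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
Condition on the sequence $i=j_0,\dots,j_m$ of regimes visited during
$[0,t]$. There are countably many such sequences, and those of positive
probability are the ones with all $q_{j_{r-1}j_r}>0$. Given the
sequence, the times $s_0,\dots,s_m$ spent in the successive regimes
have a strictly positive density on $\{s_r>0,\ \sum_rs_r=t\}$. The
extra jumps $x_r$ are independent, with supports
$\supp\Pi_{j_{r-1}j_r}$. Given these variables as well, $V_t$ has the
law of
\[
G^{(m)}_{s_m}(I+x_m)\cdots G^{(1)}_{s_1}(I+x_1)G^{(0)}_{s_0}z,
\]
where the $G^{(r)}$ are independent copies of the processes
$G^{X^{j_r}}$. These processes are stochastically continuous, so this
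law depends weakly continuously on the $s_r$ and $x_r$. An open set
which it charges for one value of the parameters is therefore charged
for all nearby values. Thus the support of the mixture is the closure
of the union of the conditional supports.

By Lemma \ref{levy}, the support of $(J_t,V_t)$ is then the closure of
the set of final states of those scenarios of duration $t$ in which
every visit to a regime takes positive time. Any other scenario of
duration $t$ is approximated by these, on inserting short quiet periods
at the expense of one of positive length. This proves the first
statement.

The process $(J,V)$ is right continuous and the $K_j$ are closed. So
ruin before time $T$ implies insolvency at some positive rational time
before $T$. Hence $\psi_i(z,T)=0$ if and only if $V_t\in K_{J_t}$ a.s.\
for each finite $t\in(0,T]$. By the first statement, this says that all
scenarios with duration in $(0,T]$ end in $K$. Scenarios of duration
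zero are then covered by appending a quiet period and letting its
length tend to zero.
\end{proof}

The next proof examines the second variation in the switching times, a
familiar technique in optimal control. Here the second derivatives turn
out to be multiples of the first.

\begin{proof}[Proof of Theorem \ref{order}]
Let the scenario have duration $T_0$, and let its quiet periods occur
in the regimes $k_1,\dots,k_m$. Put $a_r:=\alpha_{k_r}$. Keep the jumps
and slides fixed, and let $\varphi(t)$ be the value of $f$ at the final
position when the periods have lengths $t=(t_1,\dots,t_m)$. Then
$\varphi$ is a smooth function on $\R^m$. Write
$p_r:=\partial_r\varphi$.

The position $v_r$ at the start of period $r$ depends only on
$t_1,\dots,t_{r-1}$. The velocity at the end of that period is
$e^{a_rt_r}(c_{k_r}\cdot v_r)$. The remaining moves compose to an
affine map whose linear part is $\exp(\sum_{s>r}a_st_s)$ times a fixed
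matrix. Therefore
\begin{equation}\label{first}
p_r(t)=\exp\Big(\sum_{s\ge r}a_st_s\Big)\,w_r(t_1,\dots,t_{r-1})
\end{equation}
for some function $w_r$, and so
\begin{equation}\label{second}
\partial_s\partial_r\varphi=a_sp_r\qquad\text{for }r\le s.
\end{equation}

Among the minimisers of $\varphi$ on the compact simplex
$\{t\ge0,\ \sum_rt_r\le T_0\}$, choose a point $t^*$ with the fewest
positive coordinates. Property (1) holds for this choice.

Suppose that $t^*_r>0$. This coordinate can be decreased, so
$p_r(t^*)\le0$. If $p_r(t^*)=0$, then by (\ref{first}) $\varphi$ does
not change when $t_r$ alone is varied. We could then set $t_r=0$,
contrary to the choice of $t^*$. Thus $p_r(t^*)<0$.

Now suppose that $r<s$ and $t^*_r,t^*_s>0$. Let $\chi(y)$ be the value
of $\varphi$ when $y$ is added to $t^*_r$ and subtracted from $t^*_s$.
Along this line $\chi'=p_r-p_s$, and (\ref{second}) gives
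\begin{equation}\label{ode}
\chi''=a_rp_r-2a_sp_r+a_sp_s=(a_r-a_s)p_r-a_s\chi'.
\end{equation}
The function $\chi$ has a local minimum at $0$, so $\chi'(0)=0$ and
$\chi''(0)\ge0$. Since $p_r(t^*)<0$, it follows that $a_r\le a_s$. If
$a_r=a_s$, then (\ref{ode}) reads $\chi''=-a_s\chi'$, and $\chi'(0)=0$
forces $\chi$ to be constant. Taking $y=t^*_s$ would give a minimiser
with fewer positive coordinates. Hence $a_r<a_s$, which is property
(2).
\end{proof}

To pass from scenarios to stable families we use Nagumo's theorem
\cite{N}. For $x\in\mathcal A$, it says that a closed convex set is
mapped into itself by $e^{sx}$ for all $s\ge0$ if and only if
$\langle\nu,x\cdot v\rangle\ge0$ whenever $\nu$ is an inward normal to
the set at $v$.

\begin{lemma}\label{stable}
A family $C$ is stable if and only if the set $\{(j,v):v\in C_j\}$ is
invariant under jumps and slides.
\end{lemma}

\begin{proof}
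For fixed $v$, the set in (S1) is open. So it is null exactly when it
misses $\supp\Pi_{jk}$, and (S1) is invariance under jumps. As $H_j$ is
a linear space, Nagumo's theorem shows that $C_j$ is invariant under
slides exactly when, for each inward normal $\nu$ at each $v\in C_j$,
the functional $x\mapsto\langle\nu,x\cdot v\rangle$ vanishes on $H_j$.
This means that the functional belongs to $F_j$, which is (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
By the \emph{hull} of a set of states we mean the family of its closed
convex hulls, taken regime by regime. Each move acts by an affine map.
So if a move takes one set of states into another, it does the same for
their hulls.

(1) Suppose that $\psi_i(z,T)=0$, and take a schedule
$(k_1,t_1),\dots,(k_m,t_m)$ of length at most $T$. For $0\le r\le m$,
consider the scenarios whose quiet periods, recorded by regime and
length, form a possibly empty subsequence of the first $r$ entries. Let
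$C^r$ be the hull of their final states. Each $C^r$ is stable by Lemma
\ref{stable}. The $C^r$ increase with $r$ and satisfy (\ref{chain}). By
Proposition \ref{support} and the convexity of the $K_j$, we have
$C^m\subset K$. So the schedule is safe.

Suppose instead that $\psi_i(z,T)>0$. By Proposition \ref{support},
some scenario of duration at most $T$ has a final state $(j,v)$ with
$v\notin K_j$. Its quiet periods form a schedule; if it has none, we
append one of length zero. If this schedule were safe, then by Lemma
\ref{stable} and (\ref{chain}) the scenario would lie in $C^r$ whenever
it had completed exactly $r$ quiet periods. It would then end in $K$.
So the schedule is not safe.

In the scalar case, first choose a linear functional $f$ with
$f(v)<\inf_{K_j}f$, apply Theorem \ref{order}, and delete the periods
of length zero. The new scenario still ends outside $K$. The argument
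just given now produces an increasing schedule which is not safe.

(2) By Lemma \ref{stable} and Nagumo's theorem, the conditions on $C$
say that it contains the initial state, lies in $K$, and is invariant
under all three kinds of move. If such a family exists, then every
scenario ends in $K$. Conversely, if every scenario ends in $K$, then
the hull of all final states is such a family. Now apply Proposition
\ref{support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{flow}), $e^{sc_j}v$ lies between $v$ and $e^{tc_j}v$ when
$0\le s\le t$. Since $C^{r-1}\subset C^r$, a safe schedule stays safe
when the $t_r$ are decreased. Every increasing schedule of length at
most $T$ arises in this way from one of length $T$. So part (1) follows
from Theorem \ref{vector}(1).

For part (2), let $C$ satisfy (S1) and let $u$ be a finite left
endpoint of $C_j$. By (S1) with $k=j$, the process $L^j+uU^j$ has no
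negative jumps. It has finite variation exactly when $(u,1)\in F_j$,
and its drift is then $\langle(u,1),c_j\rangle=c_j\cdot u$ by
(\ref{drift}). So it is a subordinator if and only if (S2) holds at $u$
and $c_j\cdot u\ge0$ (\cite{Sa}, Theorem 21.5). Right endpoints are
symmetric, and at interior points the only inward normal is $0$. Thus
the conditions agree with those of Theorem \ref{vector}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{capital}]
For $u_j<\infty$, the conditions defining $\mathcal D$ say that
$(u_j,1)\in F_j$, and that $(1+a)u_j+b\ge u_k$ for all $k$ and all
$(a,b)\in\supp\Pi_{jk}$. Let $u$ be the coordinatewise infimum of a
non-empty subset of $\mathcal D$, and suppose that $u_j<\infty$. Take
$u^{(n)}$ in the subset with $u^{(n)}_j\to u_j$. Letting $n\to\infty$
in $(u_j^{(n)},1)\in F_j$ and in
$(1+a)u^{(n)}_j+b\ge u^{(n)}_k\ge u_k$ shows that $u\in\mathcal D$.
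Also $\mathcal D$ contains the vector with all coordinates infinite.
Hence $R$ is well defined. Both $R$ and $Q^k_t$ are monotone.

Suppose that a schedule is safe, and put $u^r_j:=\inf C^r_j$, with
$\inf\emptyset=\infty$. Then
\begin{equation}\label{vectors}
u^0,\dots,u^m\in\mathcal D,\qquad
u^{r-1}\ge Q^{k_r}_{t_r}u^r\quad(1\le r\le m),\qquad z\ge u^0_i.
\end{equation}
Conversely, suppose that (\ref{vectors}) holds. Since $1+a\ge0$ for all
jumps, the families $C^r_j:=[u^r_j,\infty)$ are stable, and they show
that the schedule is safe. The least solution of the first two
conditions in (\ref{vectors}) is given by $u^m=R0$ and
$u^{r-1}=RQ^{k_r}_{t_r}u^r$. Now apply Theorem \ref{main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
From $\mathcal E(U)\mathcal E(W)=1$ we get $U+W+[U,W]=0$. With
$Y:=\eta-uW$, this gives
\begin{equation}\label{transfer}
L+uU=Y+[U,Y].
\end{equation}
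So $L+uU$ has finite variation exactly when $Y$ does. In that case
$[U,Y]$ is the sum of the products $\Delta U\Delta Y$. The two
processes then have the same drift, namely $\alpha u+\beta$, and their
jumps differ by the positive factor $1+\Delta U$. Hence
$\mathcal D=D\cup\{\infty\}$.

The set $D$ is defined by the affine condition $(u,1)\in F$ and by
non-strict linear inequalities, so it is a closed interval. If it has
two points, then $\eta$ and $W$ have finite variation, and so does
$\xi$. The drift of $W$ is then minus that of $\xi$, which identifies
$(\alpha,\beta)$.

With one regime, an increasing schedule has a single entry. So by
Corollary \ref{capital}, $\psi(z,T)=0$ if and only if $z\ge RQ_TR0$. If
$D$ is empty, the right side is infinite. Otherwise $R0=\theta$, and
$Q_T\theta=z_T$ by (\ref{flow}). Since $z_T\ge\theta$, we have
$Rz_T=z_T$ if $z_T\in D$, and $Rz_T=\infty$ if not.
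\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
(1) In a rational model $F_j=\ker\Sigma_j$, so the $\alpha_j$ and
$\beta_j$ are rational and can be computed. A closed interval is
specified by one of finitely many types and by at most two real
endpoints. In these variables, stability, inclusion and the conditions
of Theorem \ref{main}(2) are Boolean combinations of finitely many
linear inequalities with rational coefficients. This settles the case
$T=\infty$.

Let $T$ be finite. There are finitely many sequences $k_1,\dots,k_m$
with strictly increasing rates; fix one. Let $q\ge1$ be a common
denominator of the rates. For a period with drift $(\alpha,\beta)$,
$\alpha\ne0$, use the variable $y_r:=e^{t_r/q}\ge1$. Its flow is then
the rational function
$v\mapsto y_r^{q\alpha}(v+\beta/\alpha)-\beta/\alpha$. Because the
rates are distinct, at most one period has rate zero. Write its length
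as $T-qs$, and put $s=T/q$ if there is no such period. The schedule has
length $T$ exactly when $\prod y_r=e^s$.

So the assertion that all schedules of length $T$ with these regimes
are safe has the form $\forall s\,\Psi(s,e^s)$, where $\Psi$ is a first
order formula in polynomial inequalities with rational coefficients.
McCallum and Weispfenning \cite{MW} give an unconditional decision
procedure for such sentences, in which the exponential is applied only
to the outermost variable. Theorem \ref{main}(1) completes the proof.

\medskip
For the other two parts we specify finitely many affine maps $M$ with
rational coefficients, and let $X$ be compound Poisson with a unit atom
at each $M-I$. Then $H=\{0\}$ and $c=0$. By Proposition \ref{support},
for every $T$ we have $\psi(z,T)>0$ if and only if some finite,
possibly empty, composition of the maps takes $z$ outside $K$.

\medskip
(2) Take $K:=\{(w,y):9y-9w+2\ge0\}$ and the two maps
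\[
(w,y)\mapsto(3w-r,\ 9y-6rw+r^2),\qquad r\in\{0,2\}.
\]
They preserve the parabola $y=w^2$, on which the complement of $K$ is
given by $\frac13<w<\frac23$. A value of $w$ outside $[0,1]$ stays
outside under both maps. A point of the Cantor set is sent into the
Cantor set by one map and out of $[0,1]$ by the other. Every other
point of $[0,1]$ is sent into $(\frac13,\frac23)$ by some composition.
This proves the first claim. The second follows from Wilkie's theorem
\cite{W} that a subset of $\R$ described by such a formula is a finite
union of points and intervals.

\medskip
(3) We may take $d=3$, since further coordinates can be left idle. A
\emph{Fractran program} is a finite list of positive fractions. It
repeatedly multiplies a positive integer by the first fraction for
which the product is an integer, and it halts when there is no such
fraction. By Conway \cite{C}, there is a program for which no algorithm
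decides from the initial integer $n$ whether it halts. Fix such a
program, with fractions in lowest terms, and let $p$ be the product of
the denominators. Whether it halts at a given step, and otherwise which
fraction it uses, depends only on the current integer modulo $p$.
Multiplying all the fractions by an integer coprime to $p$ changes none
of the choices along a run. So we may assume that all the fractions are
at least $1$.

Write points of $\R^3$ as $(w,y)$ with $w=(w_1,w_2)$, and put
$\rho:=y-|w|^2$. Let $r\in\frac12\mathbb Z$ and $o,b\in\mathbb Q^2$
with $|o|\ge1$, and let $o^\perp$ be $o$ turned through a right angle.
Define a map $M[r,o,b]$ by
\begin{equation}\label{gadget}
w'=b+w_1o+\tfrac12(w_2-r)o^\perp,\qquad
\rho'=|o|^2\big(\rho+\tfrac34(w_2-r)^2\big).
\end{equation}
This map is affine in $(w,y)$, because the quadratic terms in
$y'=\rho'+|w'|^2$ add up to
\[
|o|^2\big(-w_1^2-w_2^2+\tfrac34w_2^2+w_1^2+\tfrac14w_2^2\big)=0.
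\]
We call a use of $M[r,o,b]$ \emph{legal} if $w_2=r$ at the time. Our
maps are:
\begin{itemize}
\item[(a)] $w'=w-(0,p)$ and $\rho'=\rho$, which is also affine and is
always legal;
\item[(b)] $M[r,(f,f),(0,0)]$, for each $r\in\{0,\dots,p-1\}$ at which
the program uses a fraction $f$;
\item[(c)] $M[r,(1,0),(0,\frac12)]$, for each $r\in\{0,\dots,p-1\}$ at
which it halts;
\item[(d)] $M[\frac12,(1,0),(-1,\frac12)]$.
\end{itemize}
Start from $z=(n,n,2n^2)$, where $\rho=0$, and let
\[
K:=\big\{\rho+|w-(0,\tfrac12)|^2\ge\tfrac18\big\}
=\big\{y-w_2+\tfrac18\ge0\big\}.
\]

As long as all moves are legal, $\rho=0$ and
$w\in\mathbb Z\times\frac12\mathbb Z$. The first illegal move therefore
has $|w_2-r|\ge\frac12$, and it makes $\rho\ge\frac3{16}$. No move
decreases a non-negative $\rho$, so the point stays in $K$ from then
on. Hence only legal sequences can leave $K$.

In a legal sequence, until a map (c) is used, $w_1$ is the current
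integer of the program started at $n$, and $w_2$ is an integer
congruent to $w_1$ modulo $p$. Such points lie in $K$. A map (c) can
become legal only if the program halts. So $K$ cannot be left if the
program runs forever.

Suppose that the program halts. We imitate each of its steps by using
(a) to reduce $w_2$ to its residue and then applying (b). At the
halting step we apply (c) instead, which gives $w=(w_1,\frac12)$ with
$w_1$ a positive integer. After $w_1$ uses of (d) we reach
$w=(0,\frac12)$ with $\rho=0$, and this point is outside $K$. Thus
$\psi(z,T)>0$ if and only if the program halts when started at $n$.
\end{proof}

\end{document}
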